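\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\makeatletter\@addtoreset{equation}{section}\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\k{\Bbbk}
\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\Bir{\mathrm{Bir}}
\def\Aut{\mathrm{Aut}}
\def\GL{\mathrm{GL}}

\title[Linearity of birational automorphism groups]
{Linearity of birational automorphism groups of nodal quartic threefolds
and cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

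\begin{document}

\begin{abstract}
Generators and relations are known for the birational automorphism groups of
minimal cubic surfaces (Manin) and of factorial nodal quartic threefolds
(Mella, Shramov). We prove that the birational automorphism group of every
factorial nodal quartic threefold embeds into $\GL_N(\Z)$ for some $N$, and that
a subgroup of finite index embeds into a right-angled Artin group. The same holds
for every finitely generated group of birational automorphisms of a minimal cubic
surface over a perfect field. In particular, these groups are residually finite.
We also show that the group of a quartic is hyperbolic relative to subgroups
that come from elliptic fibrations.
\end{abstract}

\maketitle

\section{Introduction}

The method of maximal singularities describes the group $\Bir(V)$ of a
birationally rigid variety $V$ by generators and relations. It is natural to ask
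what kind of group one obtains, and above all whether it is a group of matrices.
A presentation rarely answers this. For groups of birational maps in general the
answer is negative: already $\Bir(\P^2_{\C})$ has finitely generated subgroups
that are not linear over any field (see~\cite{Cornulier}). Cantat asked whether
finitely generated subgroups of Cremona groups are at least residually finite
(see~\cite{Cantat}, \cite{Cornulier}).

We settle both questions for two classical examples where the relations are
non-trivial. Their presentations are as follows.

\begin{theorem}[{\cite[Chapter~V, Theorems~1.5 and~1.6]{Manin}}]
\label{theorem:Manin}
Let $S$ be a smooth minimal cubic surface over a perfect field $\k$. Then
$\Bir(S)$ is generated by $\Aut(S)$ and the non-regular Geiser and Bertini
involutions $\tau_a$, where $a$ is a $\k$-point or a pair of conjugate points.
The defining relations are those of $\Aut(S)$ together with
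\begin{equation}\label{eq:relations}
\tau_a^2=1,\qquad w\tau_aw^{-1}=\tau_{w(a)},\qquad (\tau_a\tau_b\tau_c)^2=1,
\end{equation}
where $w$ is an automorphism, and $a$, $b$, $c$ are collinear $\k$-points.
\end{theorem}

\begin{theorem}[{\cite{Mella}, \cite[Theorems~1.2 and~1.8]{Shramov}}]
\label{theorem:MS}
Let $X\subset\P^4_{\C}$ be a factorial nodal quartic. Then $X$ is birationally
rigid, and $\Bir(X)$ is generated by $\Aut(X)$ and involutions $\tau_a$, where
$a$ is a node, or a line on $X$ through exactly one or two nodes.\footnote{Those
$\tau_a$ that are regular (see~\cite[Proposition~1.6]{Shramov}) are regarded as
elements of $\Aut(X)$.} The defining relations are those of $\Aut(X)$ together
with~\eqref{eq:relations}, where $\{a,b,c\}$ consists of three collinear nodes,
or of a line through exactly two nodes and these two nodes.
\end{theorem}

Our main results are the following.

\begin{theorem}\label{theorem:quartic}
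Let $X$ be a factorial nodal quartic threefold. Then

1. a subgroup of finite index in $\Bir(X)$ embeds into a finitely generated
right-angled Artin group;

2. $\Bir(X)$ embeds into $\GL_N(\Z)$ for some $N$; in particular, it is
residually finite.
\end{theorem}

\begin{theorem}\label{theorem:cubic}
Let $S$ be a smooth minimal cubic surface over a perfect field $\k$. Then both
assertions of Theorem~\ref{theorem:quartic} hold for every finitely generated
subgroup of $\Bir(S)$. If $\k$ is finite, they hold for $\Bir(S)$ itself.
\end{theorem}

There are no generality assumptions in these theorems, and the characteristic of
$\k$ is arbitrary. The proofs go through the geometry of the groups, which is
described by the next statement.

\begin{theorem}\label{theorem:geometry}
Let $X$ be a factorial nodal quartic threefold. Then

1. $\Bir(X)$ acts properly and cocompactly on a $\mathrm{CAT}(0)$ complex of
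dimension at most $2$;

2. $\Bir(X)$ is hyperbolic relative to a finite (possibly empty) collection of
subgroups that contain $\Z^2$ with finite index;

3. every subgroup $\Z^2\subset\Bir(X)$ has a subgroup of finite index that
preserves a rational fibration of $X$ into curves of genus one.
\end{theorem}

\begin{corollary}\label{corollary:alternative}
Let $\Gamma$ be a subgroup of $\Bir(X)$, or a finitely generated subgroup of
$\Bir(S)$. Then $\Gamma$ has a subgroup of finite index that either is free
abelian of rank at most $2$, or surjects onto a free group of rank~$2$.
\end{corollary}

\begin{remark}
The methods do not give a bound for $N$. Thus we do not know whether the whole
group $\Bir(S)$ is linear when $\k$ is infinite. Also,
Theorem~\ref{theorem:cubic} answers Cantat's question for the subgroups
$\Bir(S)\subset\Bir(\P^2_{\overline{\k}})$, but not for the full plane Cremona
group.
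\end{remark}

Note that Theorem~\ref{theorem:quartic} is not a formal consequence of
Theorem~\ref{theorem:geometry}: even a hyperbolic group need not be linear
(see~\cite{Kapovich}). Our main tool is the theory of special cube complexes
(see~\cite{HaglundWise}, \cite{Agol}, \cite{Reyes}, \cite{GrovesManning}).
Actions of birational automorphism groups on cube complexes were constructed
in~\cite{LonjouUrech}, but they are in general neither proper nor cocompact, and
we use a different one. Manin's groups were studied by combinatorial methods
in~\cite{Kanevsky}.

Several steps below adapt known ideas. Flats in complexes of regular hexagons are
isolated by the work of Ballmann--Brin and Wise (see~\cite{BallmannBrin},
\cite[\S1.1]{HruskaKleiner}). Walls in such complexes go back
to~\cite{HaglundPaulin}. Lemma~\ref{lemma:cubes} is an explicit instance of
relative cocompactness in the sense of~\cite{HruskaWise}. The height function is
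modelled on~\cite{BestvinaBrady}, and the idea of enlarging abelian subgroups to
reach a compact cube complex is taken from~\cite{Wise}.

The plan of the paper is as follows. Sections~\ref{section:notation}
and~\ref{section:preliminaries} fix the terminology and state the results that we
quote. In section~\ref{section:generators} we reduce
Theorem~\ref{theorem:quartic} to Proposition~\ref{proposition:main}, which deals
with abstract systems of triples. In section~\ref{section:action} we construct a
complex of hexagons, and in section~\ref{section:flats} we describe its flats.
Proposition~\ref{proposition:main} is proved in
section~\ref{section:compactification}, and Theorem~\ref{theorem:geometry} in
section~\ref{section:elliptic}. Section~\ref{section:cubic} treats cubic
surfaces.

\section{Notation and conventions}\label{section:notation}

The letter $X$ always denotes a complex quartic threefold whose singular points
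are ordinary double points (nodes) and on which every Weil divisor is Cartier.
Such a quartic contains no planes. The group $\Aut(X)$ is a linear algebraic
group, and it is finite because $X$ is not birationally ruled.

A \emph{right-angled Artin group} is given by generators some pairs of which
commute, with no other relations. We call a group \emph{virtually special} if it
has a subgroup of finite index that embeds into a finitely generated right-angled
Artin group. This property passes to subgroups and to overgroups of finite index.
Finitely generated right-angled Artin groups are linear over $\Z$
(see~\cite{HaglundWise}). Taking an induced representation, we see that a
virtually special group embeds into some $\GL_N(\Z)$.

An isometric action is \emph{geometric} if it is proper and cocompact. A
\emph{flat} in a complex of dimension at most $2$ is a subset isometric to the
Euclidean plane.

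\section{Preliminaries on non-positive curvature}\label{section:preliminaries}

We refer to~\cite{BH} for $\mathrm{CAT}(0)$ spaces. Relative hyperbolicity enters
through the following three theorems.

\begin{theorem}[{see~\cite[Theorem~1.2.1 and \S4]{HruskaKleiner}}]
\label{theorem:HK}
Let $\Gamma$ act geometrically on a $\mathrm{CAT}(0)$ complex of dimension at
most $2$. Suppose that the set of flats is discrete in the topology of Hausdorff
convergence on bounded sets. Then $\Gamma$ is hyperbolic relative to the
stabilizers of the flats.
\end{theorem}

\begin{theorem}[{\cite[Theorem~0.1(2)]{Dahmani}}]\label{theorem:Dahmani}
Let $\Gamma$ be hyperbolic relative to pairwise non-conjugate subgroups
$P_1,\ldots,P_r$, and let $A\supset P_1$ be a finitely generated group. Then
$\Gamma*_{P_1}A$ is hyperbolic relative to $A,P_2,\ldots,P_r$.
\end{theorem}

\begin{theorem}[{\cite[Corollary~1.3]{Reyes} with~\cite{HaglundWise}; see
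also~\cite{Agol}, \cite{GrovesManning}}]\label{theorem:special}
A group that acts geometrically on a $\mathrm{CAT}(0)$ cube complex and is
hyperbolic relative to a (possibly empty) collection of virtually abelian
subgroups is virtually special.
\end{theorem}

We also need Sageev's construction (see~\cite{Sageev}, \cite{Nica},
\cite[\S3]{HruskaWise}). Let $V$ be a set with a family of partitions into two
non-empty \emph{sides}. The partitions are called \emph{walls}, and we assume that
any two points are separated by finitely many walls. Two walls \emph{cross} if all
four intersections of their sides are non-empty. An \emph{orientation} is a
choice of a side of every wall such that any two chosen sides intersect. A point
of $V$ defines a \emph{principal} orientation, which chooses the sides containing
this point.

The orientations that differ from a principal one on finitely many walls are the
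vertices of a $\mathrm{CAT}(0)$ cube complex, called the \emph{dual} complex. Two
vertices are adjacent if they differ on exactly one wall, and the distance
between vertices in the $1$-skeleton is the number of walls on which they differ.
The vertices of an $n$-cube differ on $n$ pairwise crossing walls. If the
dimension is finite, this gives a bijection between maximal cubes and maximal
families of pairwise crossing walls.

\section{Generators and relations}\label{section:generators}

\begin{definition}
A \emph{triple system} is a set $\Sigma$ with a family of three-element subsets,
called \emph{triples}, such that two distinct triples have at most one common
element. Its \emph{Manin group} $M(\Sigma)$ has generators $t_a$, $a\in\Sigma$,
and relations
$$
t_a^2=1,\qquad (t_at_bt_c)^2=1\ \text{ for every triple } \{a,b,c\}.
$$
\end{definition}

The last relation does not depend on the ordering of the triple. A subset of
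$\Sigma$ is regarded as a triple system with all the triples that it contains.

Let $\Sigma_X$ be the finite set of those nodes and lines $a$ in
Theorem~\ref{theorem:MS} for which $\tau_a$ is not regular. Its triples are the
sets $\{a,b,c\}\subset\Sigma_X$ listed in that theorem. Define $\Sigma_S$ in the
same way using Theorem~\ref{theorem:Manin}. Two elements of a triple determine the
line that carries it, so these are triple systems.

\begin{lemma}\label{lemma:semidirect}
One has
$$
\Bir(X)\simeq M(\Sigma_X)\rtimes\Aut(X),\qquad
\Bir(S)\simeq M(\Sigma_S)\rtimes\Aut(S).
$$
\end{lemma}
\begin{proof}
If two of $a$, $b$, $c$ coincide, the relation $(\tau_a\tau_b\tau_c)^2=1$ follows
from the fact that the generators are involutions. We have to check that it is
also redundant when $a$, $b$, $c$ are distinct and $w=\tau_c$ is regular.

A line on $X$ through a node with a regular involution contains one or three
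nodes (see~\cite[Proposition~1.6 and Lemma~7.6]{Shramov}). So $a$ and $b$ are
points, and $c$ is the line $\ell$ through them or a third point of~$\ell$. By its
construction, $\tau_c$ preserves the cubic curve cut out by a general plane
through $\ell$ (residually to $\ell$ in the case of $X$), and interchanges the
points $a$ and $b$ of this curve. Thus $w(a)=b$ and $w(b)=a$, and the other
relations give
$$
(\tau_a\tau_bw)^2=\tau_a\tau_b\tau_b\tau_aw^2=1.\qedhere
$$
\end{proof}

The following example shows that $M(\Sigma_X)$ need not be a free product of
virtually abelian groups.

\begin{example}\label{example:quadrilateral}
Take four lines $l_i=0$ in general position in the plane $x_3=x_4=0$, and let $X$
be given by
$$
l_1l_2l_3l_4+x_3g+x_4h=0,
$$
where $g$ and $h$ are general cubic forms vanishing at the six intersection points
of the lines. These points are nodes, and $X$ is smooth elsewhere. So $X$ is
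factorial by~\cite[Theorem~1.2]{Cheltsov}. The cubic term of the local equation at
a node is not divisible by the quadratic term, since one can add a multiple of
$x_3^3$ to it. Hence the six involutions are not regular
(see~\cite[\S7]{Shramov}).

The six nodes and the four triples form a triple system that we call a
\emph{quadrilateral}. By Lemma~\ref{lemma:injective} below, its Manin group is
generated by four plane crystallographic groups, any two of which share an
involution. So it is not a non-trivial free product. It is not virtually abelian
either, since by the same lemma it contains a free product of three groups of
order~$2$.
\end{example}

By Lemma~\ref{lemma:semidirect}, Theorem~\ref{theorem:quartic} is a consequence of
the following.

\begin{proposition}\label{proposition:main}
The Manin group of a finite triple system is virtually special.
\end{proposition}

\section{Action on a complex of hexagons}\label{section:action}

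In this section $\Sigma$ is an arbitrary triple system and $M=M(\Sigma)$. Let
$$
\varepsilon\colon M\to\bigoplus_{a\in\Sigma}\Z/2\Z
$$
send the generators to the basis vectors, and put $M_0=\ker\varepsilon$. An
element of $M$ is \emph{even} or \emph{odd} according to the parity of the length
of a word that represents it.

Consider the graph with vertex set $M$ in which $g$ and $gt_a$ are joined by one
edge of length $1$ with label $a$. If $\{a,b,c\}$ is a triple, a path with labels
$a,b,c,a,b,c$ is closed, and $\varepsilon$ takes distinct values at its six
vertices. Attach one regular Euclidean hexagon to each cycle obtained in this
way. We get a simply connected complex $K$ with an action of $M$.

\begin{lemma}\label{lemma:CAT0}
The complex $K$ is $\mathrm{CAT}(0)$. The group $M_0$ acts freely on $K$ and is
torsion free.
\end{lemma}
\begin{proof}
The link of a vertex is a graph with vertex set $\Sigma$ and edges of length
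$2\pi/3$. Two consecutive sides of a hexagon determine its triple, and thus the
hexagon. So the link has neither loops nor multiple edges, and its cycles have
length at least $2\pi$. The first assertion follows
by~\cite[II.5.4, II.5.6]{BH}.

Since $\varepsilon$ is injective on the vertices of every cell, an element of
$M_0$ that preserves a cell is trivial. Finally, a finite group of isometries of
$K$ has a fixed point.
\end{proof}

A \emph{midline} of a hexagon joins the midpoints of two opposite sides. Consider
the equivalence relation on edges generated by being opposite in a hexagon. The
\emph{wall} of an equivalence class is the union of the midpoints of its edges and
of the midlines ending at them. Equivalent edges have the same label, which we
call the label of the wall.

\begin{lemma}\label{lemma:walls}
1. A wall $W$ is a convex tree. Its complement has two connected components $W^-$
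and $W^+$, and their closures are convex. They can be named so that every edge
meeting $W$ has its even end in $W^-$ and its odd end in~$W^+$.

2. Two distinct walls cross (as partitions of $M$) if and only if they meet. In
this case they have different labels and exactly one common point, which is the
center of a hexagon.

3. If two vertices are separated by exactly $n$ walls, the distance between them
is at most $2n+2$.
\end{lemma}
\begin{proof}
The three midlines of a hexagon have different labels, so $W$ contains at most one
of them. The even ends of two opposite sides lie on the same side of the midline.
Hence $W$ has an open neighborhood that is locally isometrically identified with
$W\times(-\frac12,\frac12)$, where the second coordinate grows towards the odd
ends of the edges. In particular, $W$ is locally convex. So it is a convex tree
by~\cite[II.4.14]{BH}. Since $K$ is simply connected, $W$ separates it into two
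components. Their closures are convex because their common boundary is.

Distinct walls can meet only at centers of hexagons, and their intersection is
convex. If they meet, all four intersections of their sides contain vertices of
the corresponding hexagon. If they do not, each lies on one side of the other, and
they do not cross.

In the neighborhood $W\times(-\frac12,\frac12)$ the second coordinate is affine
along geodesics. Thus a geodesic between two vertices meets $W$ only if $W$
separates them, and then in a single point. Every component of the complement to
the union of all walls lies within distance $1$ from a vertex. This gives the last
assertion.
\end{proof}

\begin{lemma}\label{lemma:injective}
For every subset $\Sigma'\subset\Sigma$ the natural homomorphism
$M(\Sigma')\to M(\Sigma)$ is injective.
\end{lemma}
\begin{proof}
An element of the kernel gives a closed edge path in $K$ with labels in $\Sigma'$.
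Let $D\to K$ be a van Kampen diagram for this path with the least number of
hexagons. It is enough to show that all labels in $D$ belong to $\Sigma'$.

Take an edge of $D$, and extend its midpoint to a maximal curve made of
consecutive midlines. All edges met by this curve have the same label. If the
curve reaches the boundary of $D$, we are done. Otherwise it is closed. Its image
is a closed path in a wall, which is a tree, so the image backtracks at the
midpoint of some edge. The two hexagons of $D$ adjacent along this edge are then
mapped to the same hexagon of $K$. They are distinct cells of $D$, because the
boundary of a hexagon of $K$ is embedded. So they can be cancelled, contrary to
the choice of $D$.
\end{proof}

\section{Flats}\label{section:flats}

In this section and the next one $\Sigma$ is finite. Then $K$ is locally finite,
and both $M$ and $M_0$ act on it geometrically.

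A cycle of length three in the link of a vertex $v$ gives three hexagons around
$v$. Their centers span a Euclidean equilateral triangle with side $\sqrt3$ and
center $v$. We call it a \emph{tile}. The sides of a tile lie in walls.

\begin{remark}\label{remark:two-tiles}
A given segment is a side of at most two tiles. Indeed, it crosses one edge $e$
and determines two hexagons containing $e$. The center $v$ of the tile is an end
of $e$. Once $v$ is chosen, the third hexagon is determined, since the link of $v$
has no multiple edges.
\end{remark}

Suppose that three walls meet pairwise but have no common point. Their
intersection points are the vertices of a geodesic triangle with sides in the
walls. Each of its angles is at least $\pi/3$. By the flat triangle
lemma~\cite[II.2.9]{BH} its convex hull is a Euclidean equilateral triangle. We
call it a \emph{wall triangle}.

\begin{lemma}\label{lemma:flats}
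1. Every flat and every wall triangle is a union of tiles, arranged as in the
regular triangulation of the plane. A flat is a subcomplex of~$K$.

2. If a flat or a wall triangle $\Delta$ has a side of one of its tiles in common
with a flat $F$, then $\Delta\subset F$.

3. There is a number $R\ge 2\sqrt3$ such that every wall triangle with side at
least $R$ is contained in a flat.
\end{lemma}
\begin{proof}
Let $\Delta$ be a flat or a wall triangle, and let $x$ be a point of its relative
interior. The directions of $\Delta$ at $x$ form a circle of length $2\pi$ in the
link of $x$. So near $x$ the set $\Delta$ is the union of one, two or three
hexagons, placed as in the regular hexagonal tiling of the plane. Hence $K$
induces a part of this tiling on $\Delta$, and the walls cut out the dual
triangulation. The vertices and sides of a wall triangle belong to the dual
triangulation by construction. This proves the first assertion.

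Every side of a tile of $F$ belongs to two tiles of $F$. By
Remark~\ref{remark:two-tiles}, any tile with this side lies in $F$. Passing from a
tile of $\Delta$ to the adjacent ones, we get the second assertion.

If a tile is concentric with arbitrarily large Euclidean discs containing it, then
it lies in a flat by the Arzel\`a--Ascoli theorem. There are finitely many
$M$-orbits of tiles, so the radii of such discs are uniformly bounded for the
tiles that lie in no flat. Thus a sufficiently large wall triangle has a tile that
lies in a flat, and the second assertion applies.
\end{proof}

\begin{corollary}\label{corollary:relhyp}
Let $\Gamma$ act geometrically on $K$ preserving the cell structure. Then there
are finitely many $\Gamma$-orbits of flats, the stabilizer of each flat acts on it
cocompactly and contains $\Z^2$ with finite index, and $\Gamma$ is hyperbolic
relative to these stabilizers.
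\end{corollary}
\begin{proof}
There are finitely many orbits of tiles, and a tile lies in at most one flat.
Together with Bieberbach's theorem this gives the assertions on orbits and
stabilizers. Since flats are subcomplexes, a flat sufficiently close to $F$
contains a tile of $F$, and so coincides with $F$. It remains to apply
Theorem~\ref{theorem:HK}.
\end{proof}

\begin{lemma}\label{lemma:parallel}
A wall that meets a flat $F$ meets it in one line of the triangulation. Two walls
that meet $F$ in distinct parallel lines are disjoint.
\end{lemma}
\begin{proof}
The intersection contains such a line, and it is a convex subset of a tree, so it
equals this line. Join two parallel lines by a common perpendicular in $F$. It is
orthogonal to both walls. If the walls had a common point, we would get a geodesic
triangle with two right angles and a third angle at least $\pi/3$, which is
impossible.
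\end{proof}

\section{Compactification}\label{section:compactification}

Let $C$ be the cube complex dual to the walls on the vertex set $M$ of $K$. By
Lemma~\ref{lemma:walls} one has $\dim C\le|\Sigma|$, and every bounded subset of
$C$ contains only finitely many principal vertices. So the stabilizers of cubes in
$M$ are finite, and $M_0$ acts freely on $C$. This action is not cocompact if $K$
has flats. We are going to describe the ends of $C/M_0$ and glue them together in
pairs.

Define the \emph{height} $\eta$ on the vertices of $C$ as follows. It vanishes at
the principal vertex $1$, and it grows by $1$ whenever the choice $W^-$ is replaced
by $W^+$ for one wall $W$. Extend $\eta$ affinely to the cubes. A principal vertex
has height $0$ if it is even, and height $1$ if it is odd. Even elements of $M$
preserve the signs of the sides of walls. Hence $\eta$ is $M_0$-invariant.

Let $F$ be a flat. The centers of adjacent tiles have opposite parity, so the
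tiles of $F$ with even centers are translates of each other. Fix one of them.
There are affine functions $\xi_1,\xi_2,\xi_3$ on $F$ with
$$
\xi_1+\xi_2+\xi_3=\tfrac12,
$$
such that this tile is given by the inequalities $\xi_i\le\frac12$, and the walls
meet $F$ in the lines $\xi_i=s$, $s\in\Z+\frac12$. The positive side of such a
wall meets $F$ in the half-plane $\xi_i>s$.

For $n=(n_1,n_2,n_3)\in\Z^3$ define $v_F(n)$ as follows. For the wall through the
line $\xi_i=s$ choose the positive side if and only if $n_i>s$. For a wall
disjoint from $F$ choose the side containing $F$. Any two chosen sides have a
common vertex \emph{in $F$}, so $v_F(n)$ is an orientation. The orientation
$v_F(0)$ is principal, and $v_F(n)$ differs from it on finitely many walls. These
vertices span a subcomplex $E_F\subset C$ isomorphic to $\R^3$ with its standard
cubulation, and
$$
\eta(v_F(n))=n_1+n_2+n_3.
$$
The vertices of $E_F$ of heights $0$ and $1$ are the principal vertices given by
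the vertices of $F$.

\begin{lemma}\label{lemma:disjoint}
If $F$ and $F'$ are distinct flats, then $-1\le\eta\le2$ on $E_F\cap E_{F'}$.
\end{lemma}
\begin{proof}
The intersection is a subcomplex, so it is enough to consider a vertex
$v=v_F(n)$. Suppose that $\eta(v)\ge3$. Then the inequalities
$\xi_i\le n_i-\frac12$ define a wall triangle $\Delta\subset F$. Similarly, if
$\eta(v)\le-2$, the inequalities $\xi_i\ge n_i+\frac12$ define a wall triangle
$\Delta$. In both cases let $W_1,W_2,W_3$ be the walls that bound $\Delta$, and let
$h_1,h_2,h_3$ be their sides chosen by $v$. These sides face away from $\Delta$.

We claim that $h_1\cap h_2\cap h_3$ is empty. Otherwise the union $U$ of the
closures of the $h_i$ is a union of convex sets with a common point, and so is
contractible. It contains $\partial\Delta$ and misses the relative interior of
$\Delta$. Filling $\partial\Delta$ inside $U$ and adding $\Delta$, we get a
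$2$-cycle in $K$. Its image in $H_2(K,K\setminus\{x\})\simeq\Z$ is non-zero for a
general point $x\in\Delta$. This is impossible because $K$ is contractible.

Now suppose that $v\in E_{F'}$. Then any two of the $h_i$ have a common point in
$F'$. If some $W_i$ were disjoint from $F'$, we would have $h_i\supset F'$,
contrary to the claim. So all three walls meet $F'$. By
Lemma~\ref{lemma:parallel} they meet it in pairwise non-parallel lines. Thus $F'$
contains the vertices of $\Delta$, and by convexity it contains $\Delta$. Hence
$F=F'$ by Lemma~\ref{lemma:flats}.
\end{proof}

\begin{lemma}\label{lemma:cubes}
There are only finitely many $M$-orbits of maximal cubes of $C$ that lie in none
of the subcomplexes $E_F$.
\end{lemma}
\begin{proof}
Let $W_1,\ldots,W_d$ be a maximal family of pairwise crossing walls. There are
finitely many orbits of walls, so we may assume that $d\ge2$. Put
$p_{ij}=W_i\cap W_j$. Any three of the walls either have a common point or bound a
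wall triangle.

Suppose that all these triangles have sides less than $R$. Then all points
$p_{ij}$ lie within distance $2R$ from $p_{12}$. Since $K$ is locally finite and
the action is cocompact, such families form finitely many orbits.

Otherwise we may assume that $W_1$, $W_2$, $W_3$ bound a triangle with side at
least $R$. By Lemma~\ref{lemma:flats} it lies in a flat $F$. Suppose that $d\ge4$.
In the tree $W_1$ one has
$$
[p_{12},p_{13}]\subset[p_{12},p_{14}]\cup[p_{13},p_{14}].
$$
The segment on the left consists of at least two sides of tiles. So one of these
sides is contained in one of the segments on the right, say in $[p_{12},p_{14}]$.
Then $W_1$, $W_2$, $W_4$ bound a wall triangle, which lies in $F$ by
Lemma~\ref{lemma:flats}. Thus four pairwise crossing walls meet $F$. The
triangulation of $F$ has only three directions, so this contradicts
Lemma~\ref{lemma:parallel}.

Hence $d=3$. The subcomplex $E_F$ contains a cube corresponding to $W_1$, $W_2$,
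$W_3$, and this is the maximal cube in question.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:main}]
Let $F_1,\ldots,F_r$ represent the $M_0$-orbits of flats, and let
$P_i\subset M_0$ be the stabilizer of $F_i$. The group $P_i$ acts on
$E_i=E_{F_i}\simeq\R^3$ by cubical automorphisms that preserve $n_1+n_2+n_3$. Their
linear parts are therefore permutations of the coordinates, so $P_i$ commutes with
the translations along $(1,1,1)$. Since $P_i$ is cocompact on $F_i$, it is
cocompact on every slab of $E_i$ of bounded height.

By Lemma~\ref{lemma:cubes} there is an integer $m\ge2$ such that $|\eta|<3m-3$ on
every maximal cube that lies in no $E_F$. Let $x\in C$ be a point with
$|\eta(x)|\ge3m-3$. By Lemma~\ref{lemma:disjoint} it lies in exactly one $E_F$, and
this $E_F$ contains every cube through $x$. Put
$$
C'=\{x\in C: |\eta(x)|\le3m\}.
$$
Moving along $(1,1,1)$ in each $E_F$, we see that $C'$ is a deformation retract of
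$C$. It is a union of finitely many $M_0$-orbits of cubes and of slabs. So
$Y'=C'/M_0$ is a compact polyhedral complex with fundamental group $M_0$.

The subset $|\eta|=3m$ of $Y'$ is the disjoint union of the $2r$ closed surfaces
$$
B_i^{\pm}=\{x\in E_i:\eta(x)=\pm3m\}/P_i.
$$
The translation by $(2m,2m,2m)$ commutes with $P_i$ and gives an isometry
$B_i^-\to B_i^+$. Let $Y$ be obtained from $Y'$ by gluing along these isometries.
The translation preserves the cubulation of $\R^3$, so the pieces of the cubes cut
by the planes $\eta=\pm3m$ are reassembled into whole cubes. Thus $Y$ is a compact
cube complex. The link of each of its vertices is isomorphic to the link of a
vertex of $C$ or of $\R^3$. Hence the universal cover of $Y$ is
$\mathrm{CAT}(0)$.

Under the gluing isometry the inclusions of $B_i^-$ and $B_i^+$ into $Y'$ are
homotopic, by moving along $(1,1,1)$. So van Kampen's theorem gives
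$$
\pi_1(Y)\simeq\bigl\langle M_0,z_1,\ldots,z_r\bigm|
z_ip=pz_i\text{ for }p\in P_i\bigr\rangle.
$$
In other words, $\pi_1(Y)$ is obtained from $M_0$ by successive amalgamations with
the groups $P_i\times\Z$ over $P_i$. In particular, it contains $M_0$. By
Corollary~\ref{corollary:relhyp} and Theorem~\ref{theorem:Dahmani} it is
hyperbolic relative to the virtually abelian groups $P_i\times\Z$. By
Theorem~\ref{theorem:special} it is virtually special. Hence so are $M_0$ and~$M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:quartic}]
By Lemma~\ref{lemma:semidirect} the group $M(\Sigma_X)$ has finite index in
$\Bir(X)$. So $\Bir(X)$ is virtually special by
Proposition~\ref{proposition:main}, and thus embeds into some $\GL_N(\Z)$.
\end{proof}

\section{Elliptic fibrations}\label{section:elliptic}

In this section $\Sigma=\Sigma_X$, and we regard $M$ as a subgroup of $\Bir(X)$.

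\begin{lemma}\label{lemma:labels}
The labels of the edges of a flat form either a triple, or a quadrilateral of six
coplanar nodes as in Example~\ref{example:quadrilateral}.
\end{lemma}
\begin{proof}
Denote the labels of the three families of parallel lines by $a_i$, $b_j$, $c_k$,
where $i,j,k\in\Z$, so that $\{a_i,b_j,c_k\}$ is a triple whenever $i+j+k=0$. The
sets of values of the three sequences are pairwise disjoint.

Suppose that two consecutive terms of one sequence are equal, say $a_i=a_{i+1}$.
Two elements of a triple determine the third, so $(b_j)$ and $(c_k)$ are constant.
Then $(a_i)$ is constant too, and we get a triple.

Otherwise each sequence takes at least two values, and every label belongs to at
least two triples. A line $L\in\Sigma_X$ belongs to at most one triple, so all the
labels are nodes. Let $\Pi$ be the plane spanned by $a_0$, $b_0$ and $b_1$. Using
the collinear triples $\{a_i,b_0,c_{-i}\}$ and $\{a_i,b_1,c_{-i-1}\}$, we see by
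induction that all $a_i$ and $c_k$ lie in $\Pi$. Hence so do all $b_j$. A line
through three nodes is contained in $X$, and $X\cap\Pi$ contains at most four
lines. Distinct pairs of values of two sequences span distinct lines. So each
sequence takes exactly two values, and we get a quadrilateral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:geometry}]
The group $\Bir(X)=M\rtimes\Aut(X)$ acts on $K$, where $\Aut(X)$ acts on the vertex
set $M$ by conjugation. The action is transitive on vertices with finite
stabilizers. So the first two assertions follow from Lemma~\ref{lemma:CAT0} and
Corollary~\ref{corollary:relhyp}.

A subgroup $A\simeq\Z^2$ preserves a flat $F$ by the flat torus
theorem~\cite[II.7.1]{BH}. After a conjugation we may assume that $F$ contains the
vertex $1$. Then every element of $A'=A\cap M$ is a vertex of $F$, and so is a
product of involutions whose labels occur in $F$. If these labels form a triple,
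$A'$ preserves the genus one fibration given by the projection from the
corresponding line.

Otherwise the labels are six nodes in a plane $\Pi$, and the corresponding
involutions preserve every hyperplane section through $\Pi$. So $A'$ acts
faithfully on the generic fiber of the projection $X\dasharrow\P^1$ from $\Pi$.
This fiber is a nodal quartic surface (see~\cite[Example~8.15]{Shramov}). Its
minimal resolution $Z$ is a K3 surface over $\C(\P^1)$, on which $A'$ acts
biregularly.

The action of $A'$ on the hyperbolic space of the geometric N\'eron--Severi lattice
of $Z$ is discrete and has finite kernel. A discrete abelian group of rank $2$ of
isometries of a hyperbolic space is parabolic. So $A'$ fixes a unique isotropic
ray. This ray is the limit of the images of an ample ray under the powers of an
integral unipotent transformation, so it is rational and nef. It is Galois
invariant by uniqueness. Hence it defines an $A'$-invariant genus one fibration of
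$Z$, and thus of $X$.
\end{proof}

\section{Cubic surfaces over non-closed fields}\label{section:cubic}

The triple system $\Sigma_S$ is usually infinite, and it is not clear that a finite
set of points lies in a finite set closed under taking third points of secants.
Lemma~\ref{lemma:injective} makes this irrelevant.

\begin{proof}[Proof of Theorem~\ref{theorem:cubic}]
Let $\Gamma\subset\Bir(S)$ be finitely generated. The group $\Aut(S)$ is finite, so
by Lemma~\ref{lemma:semidirect} the subgroup $\Gamma'=\Gamma\cap M(\Sigma_S)$ has
finite index in $\Gamma$, and is finitely generated. Its generators involve only a
finite set of labels $\Sigma'\subset\Sigma_S$. By Lemma~\ref{lemma:injective} the
group $\Gamma'$ embeds into $M(\Sigma')$. So $\Gamma$ is virtually special by
Proposition~\ref{proposition:main}. If $\k$ is finite, then $\Sigma_S$ is finite,
and one can take $\Gamma=\Bir(S)$.
\end{proof}

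\begin{proof}[Proof of Corollary~\ref{corollary:alternative}]
We have seen that $\Gamma$ has a subgroup of finite index that embeds both into a
finitely generated right-angled Artin group and into the group $M_0$ of a finite
triple system. A subgroup of a finitely generated right-angled Artin group is
either free abelian of finite rank, or surjects onto a free group of rank $2$
(see~\cite{AntolinMinasyan}). In the former case the rank is at most $2$, since
$M_0$ acts freely on a contractible complex of dimension at most~$2$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{theorem:cubic} uses only the fact that $\Bir(S)$ contains
a Manin group with finite index. So it applies to every variety with this
property. An example is a general complete intersection of a quadric and a cubic
in $\P^5$, where the triples are triples of coplanar lines
(see~\cite[Chapter~3]{IskovskikhPukhlikov}).
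\end{remark}

\end{document}
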